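\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in
\advance\evensidemargin by -.6in

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\bc}{\mathbf C}
\newcommand{\bz}{\mathbf Z}
\newcommand{\bu}{\mathbf U}
\newcommand{\bpi}{\boldsymbol\pi}
\newcommand{\gfin}{\mathfrak g_{fin}}
\newcommand{\gaff}{\mathfrak g_{aff}}
\newcommand{\geaff}{\mathfrak g^e_{aff}}
\newcommand{\gtor}{\mathfrak g_{tor}}
\newcommand{\npaff}{\mathfrak n^+_{aff}}

\begin{document}
\title{Level one representations of double affine Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Integrable representations of loop algebras need not be completely
reducible. A basic tool in their study is the Weyl module of Chari and
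Pressley \cite{CPweyl}, the largest integrable module with given
highest weight data. It is natural to ask when this module is
irreducible.

For the double affine algebra $\gtor$, the Weyl modules
$W_{tor}(\bpi)$ were introduced by Chari and Le. Their main result,
\cite[Theorem 4]{CL}, is that $W_{tor}(\bpi)$ is irreducible when its
highest weight has level one. They first use the identities of Garland
\cite{G} to show that the weight spaces are finite--dimensional. They
then decompose the module over the affine algebra by the complete
reducibility theorem. Finally they exclude all but one summand by a
theorem of \cite{CPnew} on the irreducibility of the tensor product of
a highest weight module and a loop module.

Another proof was given by Kodera \cite[Proposition 3.19]{Ko}, as a
consequence of a bound on the character of the corresponding module for
the universal central extension. It passes between powers of the affine
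loop variable by lifting a translation in the affine Weyl group to the
algebra and to the module. It is carried out for the weight $\omega_0$,
and other weights are reached by diagram automorphisms. These
automorphisms do not reach the level one weights attached to short
simple roots, which occur in each of the types $B$, $C$, $F$ and $G$.

In this paper we deduce the theorem directly from the defining
relations, for all types and all level one weights at once. The proof
consists of an observation on the eigenvalues of $h_\theta$ and two
commutator computations. It needs no finiteness of weight spaces,
complete reducibility, loop modules, affine Weyl group or diagram
automorphisms. Beyond the theory of $sl_2$, we quote only the standard
presentation of the irreducible integrable highest weight modules of
the finite and affine algebras.

Some of the ideas have earlier sources. Induction on the power of the
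loop variable is also the scheme of \cite{Ko}. The two relations in
Lemma \ref{top} are the leading coefficients of the level one identity
$x^+_\theta(z)^2=0$ of Lepowsky and Primc \cite{LP}. Proposition
\ref{kill} is an instance of the principle of Gepner and Witten
\cite{GW} that a primary field vanishes on integrable modules if its
weight is too large for the level; here the field lies in the adjoint
representation. We use none of these results in the proof.

Sections 2 and 3 contain the notation and the definition of the
modules. The irreducibility theorem is proved in Section 4. In Section
5, which is independent of Section 4, we add a direct proof of the
companion result of \cite{CL} on fusion products.

\section{Preliminaries}

\subsection{}
Let $\gfin$ be a finite--dimensional simple Lie algebra over $\bc$,
with Chevalley generators $x_j^\pm,h_j$ ($1\le j\le n$) and highest
root $\theta$. We write
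$$e=x_\theta^+,\qquad f=x_\theta^-,\qquad
h=h_\theta=\sum_{j=1}^n m_jh_j$$
for an $sl_2$--triple attached to $\theta$, and normalize the invariant
form by $\langle e,f\rangle=1$. The enveloping algebra of a Lie algebra
$\mathfrak a$ is denoted by $\bu(\mathfrak a)$.

The affine algebra is $\gaff=\gfin\otimes\bc[t_1,t_1^{-1}]\oplus\bc c_1$,
where $c_1$ is central and
$$[xt_1^r,yt_1^s]=[x,y]t_1^{r+s}+r\delta_{r,-s}\langle x,y\rangle c_1.$$
Adjoining the derivation $d_1=t_1\,d/dt_1$ gives $\geaff$. The
remaining Chevalley generators are
$$x_0^+=ft_1,\qquad x_0^-=et_1^{-1},\qquad h_0=c_1-h.$$
The subalgebra $\npaff$ generated by $x_0^+,\dots,x_n^+$ contains
$\gfin t_1^r$ for all $r>0$. The fundamental weights
$\omega_0,\dots,\omega_n$ are given by $\omega_i(h_j)=\delta_{ij}$ and
$\omega_i(d_1)=0$, and $P^+_{aff}$ denotes the set of their
non--negative integer combinations. Since $c_1=h_0+h$, we have
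$\omega_i(c_1)=1$ exactly when $i=0$ or $m_i=1$.

\subsection{}
Put $A=\bc[t_2,t_2^{-1}]$. The double affine algebra of \cite{CL} is an
extension of
$$\gaff\otimes A\oplus\bc d_1,\qquad
[x\otimes p,y\otimes q]=[x,y]\otimes pq,\qquad
[d_1,x\otimes p]=[d_1,x]\otimes p,$$
by a central element $c_2$. By definition $c_2$ acts as zero on all the
modules in question, so we let $\gtor$ denote the displayed algebra. We
identify $\gaff$ with $\gaff\otimes1$.

\subsection{}
We shall use the following textbook facts.
\begin{enumerate}
\item[(a)] Let $v\ne0$ be a vector of weight $k$ in an $sl_2$--module,
killed by $x^+$ and by some power of $x^-$. Then $k$ is a non--negative
integer and $(x^-)^{k+1}v=0$. A finite--dimensional $sl_2$--module is
the sum of its weight spaces, and its set of weights is a subset of
$\bz$ stable under $k\mapsto-k$. See \cite[\S7]{H}.
\item[(b)] Let $\lambda\in P^+_{aff}$, and consider the relations
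\begin{equation}\label{std}
x_j^+v=0,\qquad h_jv=\lambda(h_j)v,\qquad (x_j^-)^{\lambda(h_j)+1}v=0.
\end{equation}
Taken for $1\le j\le n$, they define a finite--dimensional
$\gfin$--module \cite[\S21.4]{H}. Taken for $0\le j\le n$, together
with $d_1v=0$, they define the irreducible $\geaff$--module
$V_{aff}(\lambda)$ \cite[Corollary 10.4]{K}.
\end{enumerate}

\section{The modules $W_{tor}(\bpi)$}

\subsection{}
Let $\lambda\in P^+_{aff}$ and $a\in\bc^*$, and let
$\bpi=(\pi_0,\dots,\pi_n)$ with $\pi_j=(1-au)^{\lambda(h_j)}$. When
$\lambda=\omega_i$ this tuple is written $\bpi_{i,a}$. The
$\gtor$--module $W_{tor}(\bpi)$ has one generator $w$ and the relations
\begin{gather}
(\npaff\otimes A)w=0,\qquad d_1w=0,\qquad
(x_j^-)^{\lambda(h_j)+1}w=0,\label{rel1}\\
(h_j\otimes p)w=p(a)\lambda(h_j)w,\label{rel2}
\end{gather}
for $0\le j\le n$ and $p\in A$. In \cite{CL} the relations \eqref{rel2}
are written as $h_jw=\lambda(h_j)w$ and
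$$\exp\Big(-\sum_{r\ge1}\frac{(h_j\otimes t_2^{\pm r})u^r}{r}\Big)w
=(1-a^{\pm1}u)^{\lambda(h_j)}w.$$
Taking logarithms shows that the two forms agree.

Letting $x\otimes p$ act as $p(a)x$ makes $V_{aff}(\lambda)$ an
irreducible $\gtor$--module, whose highest weight vector satisfies
\eqref{rel1} and \eqref{rel2}. This is the module $V_{tor}(\bpi)$. It
is the only irreducible quotient of $W_{tor}(\bpi)$, since the
generator $w$ spans its weight space.

\subsection{}
We record two immediate consequences of the relations.

\begin{lem}\label{basic}
On $W_{tor}(\bpi)$, the element $c_1\otimes p$ acts as the scalar
$p(a)\lambda(c_1)$, and $x_0^-$ acts locally nilpotently.
\end{lem}

\begin{proof}
The first statement follows from \eqref{rel2}, because $c_1\otimes p$
is central. Since $\operatorname{ad}x_0^-$ is nilpotent on $\gtor$, the
vectors killed by a power of $x_0^-$ form a submodule, and this
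submodule contains $w$.
\end{proof}

\section{Irreducibility of $W_{tor}(\bpi)$ at level one}
Throughout this section $i=0$ or $m_i=1$, and $W=W_{tor}(\bpi_{i,a})$.
By Lemma \ref{basic}, $c_1$ acts on $W$ as $1$, and so $h_0$ acts as
$1-h$.

\begin{lem}\label{top}
Let $X\subset W$ be a finite--dimensional $\gfin$--submodule with
$x_0^+X=0$. Then
$$e^2X=0,\qquad x_0^-eX=0.$$
\end{lem}

\begin{proof}
Let $0\ne v\in X$ satisfy $hv=kv$, so that $h_0v=(1-k)v$. By Lemma
\ref{basic} we may apply (a) to the triple $x_0^\pm,h_0$. This gives
$k\le1$, and $x_0^-v=0$ if $k=1$. By symmetry, all eigenvalues of $h$
on $X$ lie in $\{-1,0,1\}$. As $e$ raises them by $2$, the space $eX$
lies in the eigenspace $k=1$, which is killed by both $e$ and $x_0^-$.
\end{proof}

\begin{prop}\label{kill}
If $p\in A$ and $p(a)=0$, then $(\gaff\otimes p)w=0$.
\end{prop}

\begin{proof}
For $x\in\gfin$ and $r\in\bz$, let $x(r)$ be the operator by which
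$xt_1^r\otimes p$ acts on $W$. By Lemma \ref{basic}, $c_1\otimes p$
acts as zero, and hence
\begin{equation}\label{br}
[yt_1^s,x(r)]=[y,x](r+s)\qquad(x,y\in\gfin,\ r,s\in\bz).
\end{equation}

Let $V=\bu(\gfin)w$, which is finite--dimensional by (b). For $r>0$ the
space $\gfin t_1^r\otimes A$ kills $w$ and is stable under
$\operatorname{ad}\gfin$, so it kills $V$. In particular $x_0^+V=0$.
Set
$$X_r=\operatorname{span}\{x(r)v: x\in\gfin,\ v\in V\}.$$
This space is finite--dimensional, and is a $\gfin$--submodule by
\eqref{br}. We have just seen that $X_r=0$ for $r>0$, and we prove the
same for all $r$ by descending induction.

Suppose that $X_{r+1}=0$, and let $v\in V$. For every $x\in\gfin$,
$$x_0^+x(r)v=x(r)x_0^+v+[f,x](r+1)v=0.$$
Thus Lemma \ref{top} applies to $X_r$ as well as to $V$. Since
$f(r+1)V=0$ and $x_0^-eV=0$, we get
$$h(r)ev=[x_0^-,f(r+1)]\,ev=0.$$
Since $e^2X_r=0$ and $e^2V=0$, we then get
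$$0=[e^2,f(r)]\,v=\big(eh(r)+h(r)e\big)v=2h(r)ev-2e(r)v=-2e(r)v.$$
So $e$ belongs to $\{x\in\gfin:x(r)V=0\}$. By \eqref{br} this set is an
ideal of the simple Lie algebra $\gfin$. It is therefore all of
$\gfin$, that is, $X_r=0$.
\end{proof}

We can now prove \cite[Theorem 4]{CL}.

\begin{thm}\label{irred}
Let $a\in\bc^*$, and let $i=0$ or $m_i=1$. The quotient map
$$W_{tor}(\bpi_{i,a})\longrightarrow V_{tor}(\bpi_{i,a})$$
is an isomorphism of $\gtor$--modules, and in particular of
$\geaff$--modules.
\end{thm}

\begin{proof}
By Proposition \ref{kill}, the ideal $\gaff\otimes(t_2-a)A$ of $\gtor$
kills the generator $w$, and therefore kills $W$. Hence
$W=\bu(\geaff)w$. As $w$ satisfies \eqref{std} and $d_1w=0$, it follows
from (b) that $W$ is a quotient of the irreducible module
$V_{aff}(\omega_i)$. The surjection from $W$ onto
$V_{tor}(\bpi_{i,a})\neq0$ is thus injective.
\end{proof}

{\bf Remark.} No property of Laurent polynomials in $t_2$ was used. The
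theorem and its proof remain valid for any commutative unital
$\bc$--algebra $A$, with $p\mapsto p(a)$ replaced by a unital
homomorphism $A\to\bc$ and $(t_2-a)A$ by its kernel.

\section{Fusion products as quotients of $W_{tor}(\bpi)$}
Chari and Le detect reducibility at higher level by mapping
$W_{tor}(\bpi)$ onto a fusion product in the sense of Feigin and Loktev
\cite{FL}. To construct the map they first identify $W_{tor}(\bpi)$
with a Weyl module for $\gaff[t_2]$. This step can be avoided by
extending the fusion product to $\gtor$.

Write $\lambda=\lambda_1+\dots+\lambda_k$ with $\lambda_l\in P^+_{aff}$
(in \cite{CL} the $\lambda_l$ are fundamental), and choose distinct
$z_1,\dots,z_k\in\bc$. Let $\gaff[t]$ act on
$\bigotimes_lV_{aff}(\lambda_l)$ through evaluation at $z_l$ in the
$l$-th factor, and let $v$ be the tensor product of the highest weight
vectors. Let $F_r$ be the space obtained by applying to $v$ the
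elements of $\bu(\gaff[t])$ of degree at most $r$ in $t$, with
$F_{-1}=0$. The fusion product is the $\gaff[t]$--module
$F=\bigoplus_{r\ge0}F_r/F_{r-1}$. It is generated by the class $\bar v$
of $v$, and inherits an action of $d_1$. We regard it as a
$\gaff[t_2]$--module by identifying $t_2-a$ with $t$.

\begin{thm}
Let $a\in\bc^*$ and $\pi_j=(1-au)^{\lambda(h_j)}$ for $0\le j\le n$.
The action on $F$ extends to $\gtor$, and $F$ is a quotient of
$W_{tor}(\bpi)$.
\end{thm}

\begin{proof}
For $s\ge k$, the space $\gaff\otimes t^{s-k}\prod_l(t-z_l)$ kills the
tensor product. Hence $(\gaff\otimes t^s)F_r\subset F_{r+s-1}$, which
says that $\gaff\otimes t^s$ kills $F$. Since $a\ne0$, we have
$\bc[t]/(t^k)=A/(t_2-a)^kA$, and so $F$ is a $\gtor$--module. The
vector $\bar v$ inherits \eqref{rel1} from $v$. It has weight
$\lambda$, and $(h_j\otimes t^s)\bar v=0$ for $s>0$ because
$(h_j\otimes t^s)v\in\bc v\subset F_0$. This gives \eqref{rel2}.
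\end{proof}

\end{document}
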